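\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\git}{/\!\!/}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}_3}

\begin{document}

\title{A short computation of the stringy E-function of the moduli
space of rank 2 bundles in genus 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula for the stringy E-function of the
moduli space of rank 2 bundles with trivial determinant over a curve of
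genus 3. A Hecke correspondence and a local calculation with symmetric
matrices replace the global desingularization. The formula is that of
Kiem and Li. Kiem's original statement has one more term, and we show that
this term comes from a miscounted discrepancy.
\end{abstract}

\section{Statement of the main result}

Batyrev's stringy E-function extends the Hodge--Deligne polynomial
$$E(Z)=\sum_{i,j,k}(-1)^kh^{i,j}(H^k_c(Z))u^iv^j$$
from smooth varieties to mildly singular ones. Write $q=uv$ and
$[n]=1+q+\cdots+q^{n-1}$. Let $Z$ be a normal Gorenstein variety and
$\rho:\tilde Z\to Z$ a resolution whose exceptional locus is a simple
normal crossing divisor $\bigcup D_i$. Put
$K_{\tilde Z}=\rho^*K_Z+\sum a_iD_i$, and assume that $Z$ is log-terminal,
i.e.\ all $a_i>-1$. For a set $I$ of indices, let $D_I^0$ consist of the
points that lie on $D_i$ exactly for $i\in I$. The \emph{contribution} of
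a locally closed subset $W\subset Z$ is
\begin{equation}\label{def}
E_{st}(Z;W)=\sum_I E\big(D_I^0\cap\rho^{-1}(W)\big)\prod_{i\in I}\frac1{[a_i+1]},
\end{equation}
and the stringy E-function is $E_{st}(Z)=E_{st}(Z;Z)$.

By \cite{Bat}, $E_{st}(Z)$ does not depend on $\rho$. Neither does
(\ref{def}), since it is additive in $W$ and equals $E_{st}(W)$ for open
$W$. The contribution of a point depends only on an \'etale neighborhood,
since \'etale base change preserves the fibers and the discrepancies of a
resolution.

Let $C$ be a smooth complex projective curve of genus 3, and fix $p\in C$.
Let $\N$ and $\N'$ be the moduli spaces of semistable rank 2 bundles on
$C$ with determinant $\cO$ and $\cO(p)$ respectively. Set
$$e_\pm=\tfrac12\big((1-u)^3(1-v)^3\pm(1+u)^3(1+v)^3\big).$$

\begin{theorem}\label{main}
The variety $\N$ is log-terminal and
\begin{equation}\label{short}
E_{st}(\N)=E(\N')-\frac{q^2e_-}{1+q}.
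\end{equation}
Explicitly,
\begin{equation}\label{long}
\begin{split}
E_{st}(\N)={}&\frac{(1-u^2v)^3(1-uv^2)^3-q^4(1-u)^3(1-v)^3}{(1-q)(1-q^2)}\\
&-\frac{q^2}{2}\Big(\frac{(1-u)^3(1-v)^3}{1-q}-\frac{(1+u)^3(1+v)^3}{1+q}\Big).
\end{split}
\end{equation}
In particular $e_{st}(\N)=\lim_{u,v\to1}E_{st}(\N)=16$.
\end{theorem}

This is the corrected form of Theorem 1.1 of \cite{Kie}, which is
\emph{false as printed}. There the right side of (\ref{long}) has the
additional summand
\begin{equation}\label{extra}
2^6\,q^5\,[3]\,(1+q^2)/[5]^2,
\end{equation}
and the Euler number is given as $31\frac9{25}$. The cause is a discrepancy
that was read as $4$ and is in fact $8$; see Remark \ref{error}. The correct
formula is due to Kiem and Li \cite[Theorem 6.1]{KL}, who proved it in every
genus $g\ge3$. Satriano and Usatine \cite{SU} recently used the genus 3 case
to show that $\N\times\pp^1$ has a negative stringy Hodge number.

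Question 5.5 of \cite{Bat} asks whether $E_{st}(\cc^n\git G)$ must be a
polynomial for $G\subset SL(n)$. The negative answer found in \cite{Kie}
survives the correction, as our proof shows.

\begin{corollary}\label{cor}
For the diagonal adjoint action,
$$E_{st}\big(sl(2)^3\git SL(2)\big)=\frac{q^5(1+q+q^2)}{1+q},$$
which is not a polynomial.
\end{corollary}

Both \cite{Kie} and \cite{KL} work on Kirwan's desingularization of $\N$
\cite{Kir}, which takes three global blow-ups and has eight strata $D_I^0$.
In \cite{Kie} the Hodge numbers come from Kirwan's algorithm for the
equivariant cohomology of blow-ups of a Quot scheme, and the discrepancies
are found chart by chart. In \cite{KL} the discrepancies come from two
blow-downs onto Seshadri's desingularization. Another approach to stringy
invariants of such moduli spaces is through $p$-adic integration on stacks
\cite{GWZ}. (The preprint \cite{GS} appears to be related, but we have not
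seen its text.)

We never desingularize $\N$ as a whole, and we use no equivariant
cohomology. The only global numerical input is the Hodge polynomial of the
smooth variety $\N'$. The Hecke correspondence and the study of its fibers
are due to Narasimhan and Ramanan \cite{NR2}; it is applied to intersection
cohomology in \cite{FST}. At the deepest points we meet the same three
divisors as \cite{Kie}, and their relation to complete conics is known from
\cite{OG,KL}. By starting from complete conics, we obtain them and their
discrepancies from one substitution, and their contributions collapse to a
single term.

The standard facts we need are listed in \S2. Each of \S\S3,4,5 treats one
stratum of $\N$, and \S6 adds up the three contributions.

\section{The moduli space}

Let $J$ be the Jacobian of $C$, and $J^0$ the complement of its $64$ points
with $L^2\cong\cO$. The variety $\N$ is normal and projective. Its smooth
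part is the stable locus $\N^s$, and the rest is the Kummer variety
$\K=J/\pm1$ of classes $[L\oplus L^{-1}]$ \cite{NR1}. With
$\K^0=J^0/\pm1$ we have
$$\N=\N^s\sqcup\K^0\sqcup\{64\text{ points}\}.$$
Inversion acts on $H^k(J)$ by $(-1)^k$. Hence the invariant and
anti-invariant parts of $H^*_c(J^0)$ have E-polynomials $e_+-64$ and $e_-$.
In particular $E(J^0)-E(\K^0)=e_-$.

By Luna's slice theorem, $\N$ at a polystable bundle $V$ is \'etale locally
isomorphic to $H^1(End_0V)\git\mathrm{Aut}\,V$ at the origin
\cite{Kir,Las}. At a point of $\K^0$, this is the quotient of
$H^1(\cO)\oplus H^1(L^2)\oplus H^1(L^{-2})=\cc^3\oplus\cc^2\oplus\cc^2$ by
$\cc^*$ acting with weights $0,1,-1$, namely
\begin{equation}\label{node}
\cc^3\times\{x_1x_2=x_3x_4\}.
\end{equation}
At each of the $64$ points it is $X=sl(2)^3\git SL(2)=(\cc^3)^3\git SO(3)$.
The invariants of three vectors are generated by their Gram matrix $A$ and
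their determinant $z$ \cite{Wey}, so
$$X=\{(A,z)\in\Sym\times\cc\;:\;z^2=\det A\},$$
where $\Sym$ is the space of symmetric $3\times3$ matrices. It is singular
exactly where $\mathrm{rank}\,A\le1$. Both models are hypersurfaces, so
$\N$ is Gorenstein.

By completing the square, a matrix $A$ with $a=A_{11}\ne0$ can be written
uniquely as
\begin{equation}\label{square}
A=a\,U^t\begin{pmatrix}1&0\\0&G\end{pmatrix}U,\qquad
U=\begin{pmatrix}1&*&*\\0&1&0\\0&0&1\end{pmatrix},\qquad
G=\begin{pmatrix}g_1&g_2\\g_2&g_3\end{pmatrix}.
\end{equation}
In these coordinates the rank one locus is $G=0$.

The variety $\N'$ is smooth and projective, consists of stable bundles, and
carries a universal bundle \cite{New}. By \cite{dB,EK},
\begin{equation}\label{odd}
E(\N')=\frac{(1-u^2v)^3(1-uv^2)^3-q^3(1-u)^3(1-v)^3}{(1-q)(1-q^2)}.
\end{equation}

Finally, $E$ is additive on constructible sets, unchanged by bijective
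morphisms, and multiplicative in Zariski locally trivial fibrations. For
other fibrations we use the Leray--Hirsch theorem in the following form.
All cohomology has rational coefficients.

\begin{lemma}\label{LH}
Let $f:Z\to S$ be proper, and let $\gamma_i\in H^{2d_i}(Z)$ be polynomials
in Chern classes of line bundles which restrict to a basis of the
cohomology of every fiber. Then
$$\bigoplus_iH_c^{k-2d_i}(S)(-d_i)\to H^k_c(Z),\qquad
(\alpha_i)\mapsto\sum_if^*\alpha_i\cup\gamma_i,$$
is an isomorphism of mixed Hodge structures.
\end{lemma}

\begin{proof}
The $\gamma_i$ define a map $\bigoplus\qq_S[-2d_i]\to Rf_*\qq_Z$, which is
an isomorphism on stalks by proper base change. Apply $H^k_c$. Proper
pull-back and cup product respect mixed Hodge structures.
\end{proof}

\section{The smooth part}

We compare $\N^s$ with $\N'$.

\begin{proposition}\label{smooth}
$[2]\,E(\N^s)=[2]\,E(\N')-[3](e_++e_-)+e_-$.
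\end{proposition}

\begin{proof}
Let $H$ be the variety of pairs $(F,\ell)$, where $F\in\N'$ and $\ell$ is a
line in the fiber $F_p$. It is the projectivization of a rank 2 bundle on
$\N'$, so $E(H)=[2]E(\N')$. Let $V\subset F$ be the sheaf of sections whose
value at $p$ lies in $\ell$. Then $\det V\cong\cO$, and $V$ is semistable
because line subsheaves of $F$ have degree $\le0$. This defines the Hecke
morphism $\pi:H\to\N$, $(F,\ell)\mapsto[V]$.

Let $V\in\N^s$. The bundles $F$ with $V\subsetneq F\subsetneq V(p)$ form a
$\pp^1$. All are stable, since a line subbundle $M\subset F$ gives
$M(-p)\subset V$ and so $\deg M\le0$. As $\mathrm{Aut}\,V=\cc^*$, this
$\pp^1$ maps bijectively onto $\pi^{-1}[V]$. Lemma \ref{LH}, applied to $1$
and an ample class, gives $E(\pi^{-1}\N^s)=[2]E(\N^s)$.

It remains to find $E(\pi^{-1}\K)$. Let $B\to J$ be the bundle with fiber
$\pp H^1(L^2(-p))=\pp^2$ over $L$. Using a Poincar\'e bundle, it is the
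projectivization of a vector bundle, so $E(B)=[3](e_++e_-)$. It
parametrizes the nonsplit extensions
$$0\to L\to F\to L^{-1}(p)\to0.$$
Such an $F$ is stable, for a line subbundle of positive degree would map
isomorphically to $L^{-1}(p)$ and split the sequence. Thus the points of
$B$ are the pairs $L\subset F$ with $F\in\N'$ and $L$ a line subbundle of
degree $0$. The universal extension gives a morphism
$$\beta:B\to H,\qquad(L\subset F)\mapsto(F,L_p).$$
Any degree $0$ line subsheaf $L$ of $F$ is a subbundle by stability, and
$L_p=\ell$ means $L\subset V$. So $\beta^{-1}(F,\ell)$ is the set of degree
$0$ line subbundles of $V$. In particular $\beta(B)=\pi^{-1}\K$.

Let $\Sigma\subset B$ be the locus where $0\to L\to V\to L^{-1}\to0$ splits.
The class of this extension is the image of the class of $F$ under the
surjection $H^1(L^2(-p))\to H^1(L^2)$. The target has dimension $2$ for
$L\in J^0$ and dimension $3$ otherwise. Hence $\Sigma$ projects bijectively
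onto $J^0$.

Two distinct degree $0$ line subbundles of $V$ are complementary, because
an injection between bundles of equal rank and degree is an isomorphism.
So a point of $B$ shares its $\beta$-fiber with another point exactly when
it lies in $\Sigma$. In that case $V=L\oplus L^{-1}$ with $L\in J^0$, and
the fiber consists of the two points of $\Sigma$ over $L$ and $L^{-1}$.
Therefore the maps
$$\beta:B\setminus\Sigma\to\pi^{-1}\K\setminus\beta(\Sigma),\qquad
\pi:\beta(\Sigma)\to\K^0$$
are bijective, and
$$E(\pi^{-1}\K)=E(B)-E(J^0)+E(\K^0)=[3](e_++e_-)-e_-.$$
Subtracting this from $E(H)$ proves the proposition.
\end{proof}

\section{The middle stratum}

Away from the $64$ points, one blow-up resolves $\N$.

\begin{proposition}\label{middle}
$[2]\,E_{st}(\N;\K^0)=[3](e_+-64)+q\,e_-$.
\end{proposition}

\begin{proof}
Blow up $\N^s\cup\K^0$ along $\K^0$. By (\ref{node}) the result is smooth,
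and the exceptional divisor $D\to\K^0$ is a smooth family of quadrics
$\pp^1\times\pp^1$. The transversal singularity is a double point in
$\cc^4$, so the discrepancy is $3-2=1$ by adjunction. Thus
$[2]E_{st}(\N;\K^0)=E(D)$.

The rulings of the quadrics form an \'etale double cover $R\to\K^0$. It is
nontrivial near each of the $64$ points. Indeed, in the coordinates
(\ref{square}) the local model $X$ is $z^2=a^3(g_1g_3-g_2^2)$. The same
equation defines the fiber of $D$ over $\mathrm{diag}(a,0,0)$, as a quadric
in $\pp^3$. The two lines
$$g_1=0,\qquad z=\pm\sqrt{-a^3}\,g_2$$
belong to opposite rulings, and they are exchanged when $a$ runs around a
small circle about $0$.

This property determines $R$. Write $J=\cc^3/\Lambda$. The universal cover
of $\K^0$ is $\cc^3\setminus\frac12\Lambda$, with deck group
$\{y\mapsto\pm y+\lambda:\lambda\in\Lambda\}$. This group is generated by
the involutions $y\mapsto\lambda-y$, and each of them generates the local
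fundamental group at one of the $64$ points. So at most one double cover is
nontrivial near all of these points, and $R\cong J^0$ over $\K^0$.

On $D'=D\times_{\K^0}R$ the two rulings are labelled. Their tangent
directions form two line bundles, whose Chern classes $h_1,h_2$ are
exchanged by the deck involution. Apply Lemma \ref{LH} to $D'\to J^0$ with
the invariant classes $1$, $h_1+h_2$, $h_1h_2$ and the anti-invariant class
$h_1-h_2$. Since $H_c^*(D)$ is the invariant part of $H_c^*(D')$, we get
$E(D)=(1+q+q^2)(e_+-64)+q\,e_-$.
\end{proof}

\section{The deepest singularities}

We resolve $X$ by making $\det A$ a monomial and then taking its square
root.

\begin{proposition}\label{deep}
$[2]\,E_{st}(X;0)=[3]$.
\end{proposition}

\begin{proof}
Let $Q$ be the space of complete conics, i.e.\ the blow-up of
$\pp(\Sym)=\pp^5$ along the $\pp^2$ of rank one matrices. Let $Q_1$ be the
exceptional divisor and $Q_2$ the proper transform of $\{\det A=0\}$. Let
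$T$ be the total space of the pull-back of $\cO(-1)$ to $Q$. The natural
map $T\to\Sym$ is proper, and is an isomorphism where
$\mathrm{rank}\,A\ge2$.

In the coordinates (\ref{square}) we are blowing up $G=0$. On the chart
$G=bG'$ with $G'_{11}=1$, complete the square in $G'$ as well. This gives
coordinates $(b,c,U)$ on an open subset of $Q$, and $(a,b,c,U)$ on its
preimage in $T$, such that
$$A=U^t\,\mathrm{diag}(a,\,ab,\,abc)\,U.$$
Here $U$ is now any upper unitriangular matrix, $Q_1=\{b=0\}$ and
$Q_2=\{c=0\}$. The $GL(3)$-translates of this chart cover $Q$, because
every nonzero quadratic form has a non-isotropic vector. All our
constructions are equivariant, so this chart suffices. The Jacobian of
$(d,U)\mapsto U^t\mathrm{diag}(d_1,d_2,d_3)U$ is triangular with
determinant $d_1^2d_2$, and that of $(a,b,c)\mapsto(a,ab,abc)$ has
determinant $a^2b$. Writing volume forms up to sign, we obtain
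$$\det A=a^3b^2c,\qquad dA=a^5b^2\,da\,db\,dc\,dU.$$

Let $Y$ be the normalization of $T$ in the function field of $X$. With
$w=z/(ab)$, it is given over our chart by $w^2=ac$, the product of a
surface node and $\cc^4$. Let $\tilde X$ be the blow-up of $Y$ along its
singular locus. It is smooth, and $\rho:\tilde X\to X$ is proper and
birational. The resolved node is covered by two planes, with coordinates
$(s,c)$ and $(a,t)$, where $st=1$ and
$$(a,c,w)=(s^2c,\,c,\,sc)=(a,\,t^2a,\,ta).$$
The canonical sheaf of the hypersurface $X$ is generated by the residue
form $dA/z$, and
\begin{equation}\label{form}
\frac{dA}{z}=\frac{a^4b}{w}\,da\,db\,dc\,dU
=2s^8bc^4\,ds\,db\,dc\,dU=2a^4b\,da\,db\,dt\,dU.
\end{equation}
So the exceptional locus $\{ab=0\}$ of $\rho$ is a simple normal crossing
divisor with three components: $D_1=\{s=0\}$, the preimage $D_2=\{b=0\}$ of
$Q_1$, and the exceptional divisor $D_3$ of $\tilde X\to Y$, which is $c=0$
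in the first plane and $a=0$ in the second. By (\ref{form}),
\begin{equation}\label{discr}
K_{\tilde X}=\rho^*K_X+8D_1+D_2+4D_3.
\end{equation}

We have $\rho^{-1}(0)=\{a=0\}=D_1\cup D_3$. The projection to $Q$
identifies $D_1$ with $Q$ and $D_1\cap D_3$ with $Q_2$. It makes
$D_3\setminus D_1$ a Zariski locally trivial $\cc$-bundle over $Q_2$, with
fiber coordinate $t$. To account for $D_2$, put
$$\mu(W)=E(W\setminus Q_1)+E(W\cap Q_1)/[2]\qquad\text{for }W\subset Q.$$
Since $1+q[9]=(1+q^5)[5]$, definition (\ref{def}) gives
\begin{equation}\label{sum}
E_{st}(X;0)=\frac{\mu(Q)-\mu(Q_2)}{[9]}+\frac{\mu(Q_2)}{[9][5]}
+\frac{q\,\mu(Q_2)}{[5]}=\frac{\mu(Q)+q^5\mu(Q_2)}{[9]}.
\end{equation}

Now $E(Q\setminus Q_1)=[6]-[3]=q^3[3]$. The other three pieces are Zariski
locally trivial bundles over $\pp^2$. Over the rank one locus, $Q_1$ has
fiber $\pp^2$ and $Q_1\cap Q_2$ has as fiber the conic $\det G=0$. Sending
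a rank two matrix to its kernel fibers $Q_2\setminus Q_1$ over $\pp^2$, and
the fiber is the complement of a conic in $\pp^2$. Hence
\begin{equation}\label{mu}
\mu(Q)=q^3[3]+\frac{[3]^2}{[2]}=\frac{[3][5]}{[2]},\qquad
\mu(Q_2)=q^2[3]+[3]=\frac{[3][4]}{[2]}.
\end{equation}
As $[5]+q^5[4]=[9]$, formula (\ref{sum}) reduces to $[3]/[2]$.
\end{proof}

\section{The stringy E-function}

\begin{proof}[Proof of Theorem \ref{main}]
The discrepancies found in \S\S4,5 are positive, so $\N$ is log-terminal.
Add Propositions \ref{smooth} and \ref{middle} and $64$ times Proposition
\ref{deep}. The terms containing $e_+$ or $64$ cancel, leaving
$$[2]E_{st}(\N)=[2]E(\N')+(1+q-[3])\,e_-=[2]E(\N')-q^2e_-.$$
This is (\ref{short}). Formula (\ref{long}) follows from (\ref{odd}) and
the identity
$$\frac{q^3-q^4}{(1-q)(1-q^2)}+\frac{q^2}{2(1+q)}=\frac{q^2}{2(1-q)}.$$
The polynomial $E(\N')$ vanishes at $(1,1)$, because along $u=v$ the
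numerator of (\ref{odd}) vanishes to order $6$ there and the denominator to
order $2$. Since $e_-(1,1)=-32$, (\ref{short}) gives $e_{st}(\N)=16$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The open set $\rho^{-1}(X\setminus0)$ is given by $w^2=ac$, $a\ne0$, and
meets only $D_2$ among the $D_i$. It is a Zariski locally trivial
$\cc^*$-bundle over $Q\setminus Q_2$, with fiber coordinate $w$, and over
$Q_2$, with fiber coordinate $a$. So $X\setminus0$ contributes
$(q-1)\mu(Q)=(q^5-1)[3]/[2]$. Adding Proposition \ref{deep} gives
$q^5[3]/[2]$.
\end{proof}

\begin{remark}\label{error}
In \S6 of \cite{Kie}, the pulled-back canonical form is found to be
$\alpha_1^4\alpha_2\alpha_3^4$ times a local generator, on the hypersurface
$\alpha_1=\alpha_7^2$. This agrees with (\ref{form}), with
$(\alpha_7,\alpha_2,\alpha_3)=(s,b,c)$. The coefficient of $D_1$ is then
taken to be $4$. But the local equation of $D_1$ is $\alpha_7$, and
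$\alpha_1$ vanishes doubly on it, so the coefficient is $8$ as in
(\ref{discr}).

Using $4$ amounts to replacing $[9]$ by $[5]$ in the middle expression of
(\ref{sum}). By (\ref{mu}), this increases the contribution of each of the
$64$ points by
$$\frac{[3]}{[2]}\Big(q^4+\frac{[4]}{[5]}\Big)\Big(\frac1{[5]}-\frac1{[9]}\Big)
=\frac{[3][9]}{[2][5]}\cdot\frac{q^5[4]}{[5][9]}
=\frac{q^5[3](1+q^2)}{[5]^2}.$$
The total is exactly the summand (\ref{extra}).
\end{remark}

\end{document}
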